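\documentclass[onecolumn,aps,pra,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{hyperref}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Ot}{\tilde O}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Two-body and three-body contacts for three trapped bosons at arbitrary scattering length: Exact expressions and limiting forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic expressions for the contacts of three harmonically trapped bosons have so far been restricted to unitarity. We solve the zero-range problem with zero angular momentum at arbitrary scattering length. The levels are the zeros of a convergent determinant with explicit entries. It includes all couplings between hyperspherical channels, has no cutoff, and depends on the three-body parameter through a single cotangent. Both contacts follow from its derivatives. For levels away from crossings, we reduce these expressions to closed limiting forms at large energy $E$, with error estimates, for the Efimov, universal and pair-spectator ladders. In the Efimov channel the two-body contact decays as $E^{-1/2}\ln E$ and contains a log-periodic term. This corrects the pure power law previously inferred at unitarity.
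\end{abstract}

\maketitle

\section{Introduction}
The short-distance correlations of ultracold bosons are governed by two quantities. The two-body contact $C_2$ \cite{Tan} gives the response of the energy to the scattering length $a$. The three-body contact $C_3$ \cite{BKP,WCbosons} gives its response to the three-body parameter that comes with the Efimov effect \cite{Efimov}. Together they fix momentum tails, radio-frequency tails and loss rates, and they have been probed by spectroscopy and interferometry \cite{Wild,Fletcher}.

Three atoms in an isotropic harmonic trap are a basic test case for both contacts. At unitarity, $1/a=0$, this problem separates in hyperspherical coordinates \cite{Jonsell,WC06,WernerThesis}. Colussi \cite{Colussi} used the separation to obtain $C_2$ and $C_3$ for every state of zero angular momentum, in good agreement with finite-range numerics \cite{Blume}. For the universal states, the variation of $C_2$ along a ladder had been derived in Refs.~\cite{WCfermions,Moroz}. Reference~\cite{Colussi} left two problems open. One is the extension to finite $a$. The other is the limit of $C_2$ at large hyperradial quantum number $j$, for which a fit suggested the law $j^{-1/2}$ with no log-periodic oscillation.

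At finite $a$ all hyperspherical channels are coupled. Portegies and Kokkelmans \cite{Portegies} introduced a trap analog of Efimov's universal function and computed it numerically in the adiabatic approximation. An expansion in oscillator states of the third atom \cite{Kestner,Liu} keeps all couplings, but for bosons it does not converge, because the size of the matrix acts as the three-body parameter \cite{Kerin}. More is known in free space. There the exchange of atoms can be diagonalized by an integral transform \cite{Macek,Gogolin}, and the contacts have recently been analyzed at the three-atom threshold \cite{Wang}.

In this work we solve both problems. We carry the idea of Ref.~\cite{Macek}, an expansion in the \emph{index} of the hyperradial function at fixed energy, over to the trap, and we then sum the two-body scattering exactly. In Sec.~\ref{sec:levels} this gives an exact quantization condition, Eq.~\eqref{eq:quant}, and its large-energy form. In Secs.~\ref{sec:c3} and \ref{sec:c2} we derive exact expressions and limiting forms for $C_3$ and $C_2$. In Sec.~\ref{sec:disc} we compare with published values and state the limits of the results. Two appendices contain the integrals.

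\section{Three trapped bosons at finite scattering length}\label{sec:levels}
We set $\hbar=m=\omega=1$, so that lengths are in units of $a_\mathrm{ho}=(\hbar/m\omega)^{1/2}$. With $E$ the energy of the relative motion, we define
\begin{equation}
\eta=\frac{\sqrt2}{a},\qquad k=\frac{1-E}{2},\qquad \<f|g\>=\int_0^\infty dR\,f(R)g(R),\qquad \|f\|^2=\<f|f\>.
\end{equation}
The digamma function is $\psi$, and $\gamma$ is Euler's constant.

Let $x=|{\bf r}_2-{\bf r}_1|/\sqrt2=R\sin\alpha$ and $y=|2{\bf r}_3-{\bf r}_1-{\bf r}_2|/\sqrt6=R\cos\alpha$. Interacting states of zero angular momentum have the Faddeev form $\Psi=(1+\hat P_{13}+\hat P_{23})\chi(R,\alpha)/xy$. The Schr\"odinger equation and the Bethe-Peierls condition read \cite{Efimov,Jonsell,WC06}
\begin{gather}
(\hat S+\partial_\alpha^2)\chi=0,\qquad \chi(R,\pi/2)=0,\qquad \hat S=(R\partial_R)^2+2ER^2-R^4,\label{eq:pde}\\
\partial_\alpha\chi(R,0)+\frac{8}{\sqrt3}\chi(R,\pi/3)=-\eta Rf(R),\qquad f(R)\equiv\chi(R,0).\label{eq:bp}
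\end{gather}
Equation~\eqref{eq:pde} is the equation of a two-dimensional oscillator in the quadrant $x,y>0$. The three-body parameter $R_t\propto1/\kappa_*$ enters through
\begin{equation}\label{eq:3bc}
f(R)\underset{R\to0}{=}A\sin[s_0\ln(R/R_t)]+o(1).
\end{equation}

At unitarity the channels are labeled by the zeros of
\begin{equation}
\lambda(s)=\frac{s\cos(\pi s/2)-(8/\sqrt3)\sin(\pi s/6)}{\sin(\pi s/2)}.
\end{equation}
Up to sign, these are the Efimov root $s=is_0$, with $s_0\approx1.00624$, and the universal roots $s\approx4.465,\,6.818,\dots$ \cite{WC06}. To each we attach the weight
\begin{equation}
g_s=-2s/\lambda'(s).
\end{equation}
It is positive, since the hyperangular norm given in Refs.~\cite{WernerThesis,Colussi} equals $24\pi|\sin(\pi s/2)|^2/g_s$. We use the subscript $0$ for the Efimov channel, where $g_0\approx1.3582$. The universal levels are $E_{s,j}=s+1+2j$. The Efimov levels solve $\Phi(E)=0$ mod $\pi$ \cite{Jonsell,WC06}, where
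\begin{equation}\label{eq:Phi}
\Phi(E)=\theta_{s_0}+s_0\ln R_t,\qquad \theta_\sigma=\arg\Gamma(k+i\sigma/2)-\arg\Gamma(1+i\sigma).
\end{equation}
We write $v_{s,j}$ for the hyperradial eigenfunctions, normalized by $\int dR\,R\,v_{s,j}^2=1$.

\subsection{Quantization condition}
Replace $\eta f$ on the right of Eq.~\eqref{eq:bp} by a given source $b(R)$, and write the resulting boundary value as $f=K(E)b$. The levels at finite $a$ are then the solutions of
\begin{equation}\label{eq:BS}
\eta K(E)f=f.
\end{equation}
We construct $K$ when $E$ is neither an integer nor a unitary level. The homogeneous problem then has no solution, so $K$ is unique. The final formulas extend to other energies by continuity.

The decaying solution of $\hat SF_s=s^2F_s$ is the Whittaker function $F_s=W_{E/2,s/2}(R^2)/R$. In the variable $\ln R$, the operator $-\hat S$ is a Schr\"odinger operator with a Morse potential. Its scattering states are
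\begin{equation}\label{eq:xi}
\xi_\sigma(R)=-\left|\frac{\Gamma(k+i\sigma/2)}{2\Gamma(i\sigma)}\right|F_{i\sigma}(R)\underset{R\to0}{\simeq}\sin(\sigma\ln R+\theta_\sigma),\qquad\sigma>0.
\end{equation}
Its bound states occur at $s=t_j\equiv E-1-2j>0$. They are the Laguerre functions $v_{t_j,j}=[2/(j!\,\Gamma(j+t_j+1))]^{1/2}F_{t_j}$, which satisfy $\int dR\,v_{t_j,j}^2/R=1/t_j$. For an even function $H$ we define
\begin{equation}\label{eq:O}
\mathcal O[H]=\frac2\pi\,\mathrm{P}\!\!\int_0^\infty d\sigma\,H(i\sigma)|\xi_\sigma\>\<\xi_\sigma|+\sum_{t_j>0}t_jH(t_j)|v_{t_j,j}\>\<v_{t_j,j}|,
\end{equation}
where P is the principal value. Completeness of the Morse eigenfunctions states that $\mathcal O[1]b=Rb$.

The function $F_t(R)\sin[t(\pi/2-\alpha)]/\sin(\pi t/2)$ solves Eq.~\eqref{eq:pde} and has the boundary value $F_t$. It turns the left side of Eq.~\eqref{eq:bp} into $-\lambda(t)F_t$. By superposition,
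\begin{equation}
f=\mathcal O[1/\lambda]\,b+c\,\xi,\qquad \xi\equiv\xi_{s_0},
\end{equation}
where $c$ is free because $\lambda(is_0)=0$. We fix $c$ with Eq.~\eqref{eq:3bc}. Near $\sigma=s_0$ we have $1/\lambda(i\sigma)\simeq g_0/[2s_0(\sigma-s_0)]$. By the Riemann-Lebesgue lemma, only this pole contributes to the integral as $R\to0$. With $X=s_0\ln R+\theta_{s_0}$, we find
\begin{equation}
f\simeq-\frac{g_0}{s_0}\<\xi|b\>\cos X+c\sin X .
\end{equation}
Equation~\eqref{eq:3bc} requires this to be proportional to $\sin(X-\Phi)$. Therefore
\begin{equation}\label{eq:K}
K=\mathcal O[1/\lambda]+\frac{g_0}{s_0}\cot\Phi\,|\xi\>\<\xi| .
\end{equation}

A second form of $K$ will be useful. The function $1/\lambda(t)$ is $O(1/|t|)$ on the circles $|t|=2N$, so $1/\lambda(t)=\sum_sg_s/(s^2-t^2)$. In Eq.~\eqref{eq:K} each term of this sum produces the hyperradial Green's function of one channel, and thus
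\begin{equation}\label{eq:Kspec}
K=\sum_{s,j}\frac{g_s}{2}\frac{|v_{s,j}\>\<v_{s,j}|}{E_{s,j}-E}.
\end{equation}

We next separate the two-body scattering. If the exchange term $(8/\sqrt3)\chi(R,\pi/3)$ is dropped, the construction above gives $f=\mathcal O[1/\lambda_0]b$ with $\lambda_0(s)=s\cot(\pi s/2)$. That problem also separates in $x$ and $y$. Let $u_n(y)\propto ye^{-y^2/2}L_n^{(1/2)}(y^2)$ be the oscillator states of the third atom, with $\|u_n\|=1$. Each multiplies a parabolic cylinder function of $x$ at the pair energy $\epsilon=E-2n-3/2$. Its logarithmic derivative at $x=0$ is $-D_n$, where
\begin{equation}\label{eq:D}
D_n=\frac{2\Gamma(n+k+1)}{\Gamma(n+k+1/2)}=\frac{2\Gamma(3/4-\epsilon/2)}{\Gamma(1/4-\epsilon/2)}.
\end{equation}
Hence $\mathcal O[1/\lambda_0]=D^{-1}$ is diagonal in the basis $u_n$. The equation $D_n=\eta$ is the two-body condition of Busch {\it et al.} \cite{Busch}, and we call its solutions $E$ the pair-spectator energies. We can now write
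\begin{gather}
K=D^{-1}+M+\frac{g_0}{s_0}\cot\Phi\,|\xi\>\<\xi|,\qquad M=\mathcal O[h],\label{eq:split}\\
h(s)=\frac1{\lambda(s)}-\frac1{\lambda_0(s)}=\frac{(8/\sqrt3)\sin(\pi s/6)\tan(\pi s/2)}{s\,[s\cos(\pi s/2)-(8/\sqrt3)\sin(\pi s/6)]}.\label{eq:h}
\end{gather}

The matrix of $M$ is explicit. Appendix~\ref{app:poly} shows that, for $s=i\sigma$ and for $s=t_j$,
\begin{equation}\label{eq:poly}
\<u_n|F_s\>=\sqrt{\frac{2\pi\Gamma(n+3/2)}{n!}}\frac{\beta_n(s)}{\Gamma(k+1/2)D_n},\qquad
\beta_n(s)=\frac{s}{\sin(\pi s/2)}\,{}_3F_2\!\left(-n,\tfrac{1+s}2,\tfrac{1-s}2;\tfrac32,k+\tfrac12;1\right).
\end{equation}
The ${}_3F_2$ is a polynomial in $s^2$. Each $M_{nn'}=\<u_n|M|u_{n'}\>$ is therefore one integral over known functions plus a finite sum, and it depends on neither $a$ nor $R_t$. Moreover, $h(i\sigma)$ decays as $e^{-\pi\sigma/3}$, while $\xi_\sigma$ is smooth in $\sigma$ and $\|\xi_\sigma\|^2$ grows at most linearly (Appendix~\ref{app:overlap}). So $M$ has a finite trace norm $\|M\|_1$.

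Away from the pair-spectator energies, the diagonal operator
\begin{equation}\label{eq:tau}
\tau=(\eta^{-1}-D^{-1})^{-1},\qquad \tau_n=\eta+\frac{\eta^2}{D_n-\eta},
\end{equation}
is bounded. Equation~\eqref{eq:BS} becomes $f=\tau(K-D^{-1})f$, whose kernel is of trace class. We introduce the Fredholm determinant
\begin{align}
\mathcal D(w)&=\det\left[1-\tau\left(M+w|\xi\>\<\xi|\right)\right]\nonumber\\
&=\sum_{p=0}^\infty(-1)^p\!\!\sum_{n_1<\dots<n_p}\!\!\tau_{n_1}\cdots\tau_{n_p}\det_{1\le i,l\le p}\left[M_{n_in_l}+w\<u_{n_i}|\xi\>\<\xi|u_{n_l}\>\right].\label{eq:det}
\end{align}
The $p$th term is bounded by $[\|\tau\|(\|M\|_1+|w|\|\xi\|^2)]^p/p!$, and finite truncations of the matrix converge to $\mathcal D$ \cite{Simon}. Neither fact requires $\eta$ to be small. The exact levels are the roots of
\begin{equation}\label{eq:quant}
\boxed{\ \mathcal D\!\left(\frac{g_0}{s_0}\cot\Phi(E)\right)=0.\ }
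\end{equation}

Since $|\xi\>\<\xi|$ has rank one, $\mathcal D$ is linear in $w$. Unless it vanishes for all $w$, in which case the level does not depend on $R_t$, Eq.~\eqref{eq:quant} is equivalent to
\begin{gather}
\arg\Gamma\!\left(\frac{1+is_0-E}{2}\right)-\arg\Gamma(1+is_0)+s_0\ln R_t=\Delta(E,\eta)\mod\pi,\label{eq:phase}\\
\tan\Delta=\frac{g_0}{s_0}\left[1-\frac{\mathcal D(1)}{\mathcal D(0)}\right]=\frac{g_0}{s_0}\<\xi|(\tau^{-1}-M)^{-1}|\xi\>.\label{eq:Delta}
\end{gather}
The phase $\Delta$ is independent of $R_t$. It vanishes at unitarity, where Eq.~\eqref{eq:phase} reduces to the equation of Refs.~\cite{Jonsell,WC06}. It is the exact counterpart of the adiabatic phase of Ref.~\cite{Portegies}, measured from its unitary value.

\subsection{Large-energy limit}\label{sec:large}
Fix $\eta$ and a number $0<\delta<0.1$. We call the unitary levels, the pair-spectator energies and the even integers \emph{reference energies}, and count them with multiplicity. A unitary level or pair-spectator energy $E_0$ is \emph{isolated} if no other reference energy lies within $4\delta$ of it. Modulo 2, the universal levels and the pair-spectator energies accumulate only at the even integers. Isolated energies therefore involve only finitely many channels $s$ and pair energies $\epsilon$.

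We let $E_0\to\infty$ through isolated values. The symbol $\Ot(x)$ means $O(x\ln^cE)$ for some fixed $c$. All constants, denoted $C$, may depend on $\eta$ and $\delta$.

\emph{Matrix elements of $\tau$.} Let $z=n+k$. For $|E-E_0|\le2\delta$, the reflection and Stirling formulas give $|D_n^{-1}|\le C(1+|z|)^{-1/2}$. If $E_0$ is a unitary level, the same bound holds for $|D_n-\eta|^{-1}$.

Let $\bar F_s=F_s/\Gamma(1-k)$. Up to relative errors $O(1/E)$, the same formulas give
\begin{equation}\label{eq:norms}
v_{s,j}\simeq\sqrt2\,\bar F_s\quad(s>0),\qquad \xi\simeq-\sqrt{\frac{\pi s_0P}{2}}\,\bar F_{is_0},\qquad \im\psi\!\left(k+\frac{is_0}2\right)\simeq\pi P,
\end{equation}
where
\begin{equation}
P(E)=\frac{\sinh\pi s_0}{\cosh\pi s_0+\cos\pi E}.
\end{equation}
Now let each of $s,s'$ be either $is_0$ or a universal root with $E=E_{s,j}$. The appendices prove that
\begin{align}
\<\bar F_s|\bar F_{s'}\>&=\frac{\LL}{\pi\sqrt{2E}}+O(E^{-3/2}\ln E),\label{eq:overlap}\\
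\<\bar F_s|u_n\>\<u_n|\bar F_{s'}\>&=\frac{4\sin^2(\pi E/2)}{\pi\sqrt{2E}\,D_n^2}\left[1+O\!\left(\sqrt{\frac{1+|z|}{E}}\right)\right]\qquad(|z|\le E/4).\label{eq:threshold}
\end{align}
Here $\LL$ is one of
\begin{align}
\LL_0&=\ln8E-\re\psi(\tfrac12+is_0)+\frac{\pi\sin\pi E}{2\cosh\pi s_0}&&(s=s'=is_0),\label{eq:L0}\\
\LL_s&=\ln8E-\psi(s+\tfrac12)&&(s=s'>0),\label{eq:Ls}\\
\LL_s^\times&=\ln2E-\gamma-2\,\re\psi\!\left(\tfrac{1+s+is_0}2\right)&&(s>0,\ s'=is_0).\label{eq:Lx}
\end{align}

We insert these into Eq.~\eqref{eq:tau}. The first part of $\tau$ gives $\eta$ times Eq.~\eqref{eq:overlap}. In the second part, the errors of Eq.~\eqref{eq:threshold} add up to $CE^{-1}\sum_{|z|\le E/4}(1+|z|)^{-1}=O(E^{-1}\ln E)$. The terms with $|z|>E/4$ contribute at most $CE^{-1/2}\|\bar F_s\|\|\bar F_{s'}\|$, which is of the same order. Extending the main sum to all integers $n$ costs $O(E^{-1})$. Thus
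\begin{equation}\label{eq:tauelem}
\<\bar F_s|\tau|\bar F_{s'}\>=\frac{\eta\LL+U}{\pi\sqrt{2E}}+\Ot(E^{-1}),\qquad
U(E,\eta)=4\sin^2\frac{\pi E}2\sum_{n=-\infty}^\infty\frac{\eta^2}{D_n^2(D_n-\eta)}.
\end{equation}
The same argument applies to $\partial_\eta\tau=\tau^2/\eta^2$, with $\eta\LL+U$ replaced by $\LL+\partial_\eta U$. The function $U$ has period 2 in $E$ and contains only two-body quantities.

\emph{Size of the exchange terms.} Define
\begin{equation}\label{eq:N}
N(E)=K-D^{-1}-\frac{g_s}{2}\frac{|v_{s,j}\>\<v_{s,j}|}{E_0-E},
\end{equation}
where the last term is included only if $E_0=E_{s,j}$. We show that, in operator norm,
\begin{equation}\label{eq:Nbound}
N=\Ot(E^{-1/2}),\qquad\partial_EN=\Ot(E^{-1/2})\qquad(|E-E_0|\le\delta).
\end{equation}
Appendix~\ref{app:overlap} gives the uniform bounds
\begin{equation}\label{eq:uniform}
\|\xi_\sigma\|^2\le C(1+\sigma)\frac{\ln E}{\sqrt E},\qquad \|v_{t_j,j}\|^2\le C\frac{\ln E}{\sqrt E},\qquad \|\partial_\sigma\xi_\sigma\|^2\le C\frac{\ln E}{\sqrt E}\quad(\sigma\text{ near }s_0).
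\end{equation}
The first and third show that the integral in $M$ is $O(E^{-1/2}\ln E)$. Isolation and Eq.~\eqref{eq:h} give $|h(t_j)|\le C(1+t_j)^{-2}$ and $|\cot\Phi|\le C$, apart from at most one simple pole at $E_0$. The sum over $j$ adds one logarithm. Hence $(E-E_0)N=O(E^{-1/2}\ln^2E)$ on the real segment $|E-E_0|\le2\delta$.

To remove the factor $E-E_0$, we pass to complex $E$. The operator $D^{-1}+N$ is the sum \eqref{eq:Kspec} without the pole at $E_0$, and it is $O(1)$ at $E_0\pm2\delta$. The difference of these two values is a sum of positive operators. It bounds $\sum'g_s|v_{s,j}\>\<v_{s,j}|/(E_{s,j}-E_0)^2$ by $O(1)$, where the prime omits that pole. It follows that $N$ is analytic and $O(1)$ in the disk $|E-E_0|\le2\delta$.

We now use the two-constants theorem \cite{Ransford} in the following form. Let a function be analytic and $O(1)$ in a strip of half-width $d$ about a real segment, and $O(x)$ on the segment, with $x<1$. Then it is $O(x^{1-C|\im E|/d})$ away from the ends. If $x$ is a negative power of $E$ times logarithms, the bound $O(x)$ thus holds in a strip thinner by a factor $\ln E$. When $1/d$ is at most a power of $\ln E$, Cauchy's formula shows that each derivative costs only logarithms. Applied to $(E-E_0)N$, this proves Eq.~\eqref{eq:Nbound}, also in the thinner strip.

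The proof did not need $E_0$ to be a level. We may therefore repeat it for two auxiliary values of $R_t$, chosen so that $\Phi(E_0)=\pm\pi/4$, and subtract the results. This shows that $|\xi\>\<\xi|$ obeys Eq.~\eqref{eq:Nbound} as well. So does $M$, unless $E_0$ is a universal level.

{\bf Case I (Efimov ladder):} Equations~\eqref{eq:Delta}, \eqref{eq:norms} and \eqref{eq:tauelem} give
\begin{equation}\label{eq:Deltalarge}
\Delta=\Delta_\infty+\Ot(E^{-1}),\qquad \Delta_\infty=\frac{g_0P}{2\sqrt{2E}}\,(\eta\LL_0+U).
\end{equation}
By the two-constants argument, this may be differentiated in $E$ with the same error. It may also be differentiated in $\eta$, because $\partial_\eta\tan\Delta=(g_0/s_0)\|(\tau^{-1}-M)^{-1}\xi\|^2/\eta^2$. Since $\partial_E\Phi\simeq-\pi P/2$, Eq.~\eqref{eq:phase} has exactly one root near $E_0$. It is given by
\begin{equation}\label{eq:shift}
E=E_0-\frac{g_s}{\pi\sqrt{2E_0}}\,(\eta\LL_s+U)+\Ot(E^{-1}),
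\end{equation}
with $g_s=g_0$ and $\LL_s=\LL_0$.

{\bf Case II (universal ladders):} Let $v=v_{s,j}$. With Eq.~\eqref{eq:N}, the level equation \eqref{eq:BS} becomes
\begin{equation}
f=(\tau^{-1}-N)^{-1}v,\qquad E_0-E=\frac{g_s}2\<v|f\>.
\end{equation}
Both $\<v|f\>$ and its energy derivative are $\Ot(E^{-1/2})$. There is thus exactly one root, and Eq.~\eqref{eq:tauelem} gives Eq.~\eqref{eq:shift} again. At this root,
\begin{equation}\label{eq:fII}
f=\tau v+\Ot(E^{-3/4}),\qquad\<f|\partial_EK|f\>=2/g_s+\Ot(E^{-1/2}).
\end{equation}

{\bf Case III (pair-spectator ladders):} Let $D_n(E_0)=\eta\ne0$. The level equation is $(\tau^{-1}-N)f=0$. One entry of $\tau^{-1}$ has a simple zero at $E_0$, and the others are bounded away from zero. Eliminating the others leaves $\eta^{-1}-D_n^{-1}=\Ot(E^{-1/2})$, where the right side has an equally small derivative. There is again exactly one root, with
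\begin{equation}\label{eq:fIII}
E=E_0+\Ot(E^{-1/2}),\qquad f=u_n+\Ot(E^{-1/2}),\qquad\<f|\partial_EK|f\>=-\frac{\partial_ED_n}{\eta^2}+\Ot(E^{-1/2}).
\end{equation}

\section{Three-body contact $C_3$}\label{sec:c3}
We use the adiabatic relation $C_3=\frac12\,\partial E/\partial\ln R_t$ at fixed $a$ \cite{BKP,WCbosons}. Equation~\eqref{eq:K} gives $\partial K/\partial\ln R_t=-g_0|\xi\>\<\xi|/\sin^2\Phi$. Differentiating Eq.~\eqref{eq:BS} and projecting on $f$, we obtain for a nondegenerate level
\begin{equation}\label{eq:c3f}
C_3=\frac{g_0\<\xi|f\>^2}{2\sin^2\Phi\;\<f|\partial_EK|f\>}.
\end{equation}
Differentiating Eq.~\eqref{eq:phase} instead gives a form that needs no eigenvector,
\begin{equation}\label{eq:c3}
\boxed{\ C_3=\frac{s_0}{\im\psi\!\left(\dfrac{1-E+is_0}{2}\right)+2\,\partial_E\Delta(E,\eta)}.\ }
\end{equation}
At $\eta=0$ this is the Efimov-channel result of Ref.~\cite{Colussi}.

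\subsection{Limiting cases}
In the following formulas, $E$ is the energy of the level at finite $a$.

{\bf Case I (Efimov ladder):} Equations~\eqref{eq:c3} and \eqref{eq:Deltalarge} give
\begin{equation}\label{eq:c3I}
C_3=\frac{s_0}{\pi P+2\,\partial_E\Delta_\infty}+\Ot(E^{-1}).
\end{equation}

{\bf Case II (universal ladders):} We insert Eq.~\eqref{eq:fII} into Eq.~\eqref{eq:c3f}. The derivative bounds allow $\tau$ and $|\xi\>\<\xi|$ to be evaluated at $E_0$, where Eq.~\eqref{eq:tauelem} applies. The result is
\begin{equation}\label{eq:c3II}
C_3=\frac{g_sg_0s_0P}{8\pi\sin^2\Phi}\,\frac{(\eta\LL_s^\times+U)^2}{E}+\Ot(E^{-3/2}).
\end{equation}

{\bf Case III (pair-spectator ladders):} Equations~\eqref{eq:norms} and \eqref{eq:threshold} give $\<\xi|u_n\>^2\simeq\sqrt{2/E}\,s_0P\sin^2(\pi E/2)/\eta^2$. With Eq.~\eqref{eq:fIII}, we find
\begin{equation}\label{eq:c3III}
C_3=\frac{g_0s_0P\sin^2(\pi E/2)}{16\pi\sin^2\Phi}\,\frac{C_2^{\rm pair}}{\sqrt E}+\Ot(E^{-1}).
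\end{equation}
Here
\begin{equation}\label{eq:pair}
C_2^{\rm pair}=-\frac{8\sqrt2\pi}{\partial_ED_n}=\frac{16\pi a}{\psi(3/4-\epsilon/2)-\psi(1/4-\epsilon/2)}
\end{equation}
is the contact of two trapped bosons with relative energy $\epsilon=E_0-2n-3/2$.

\subsection{Results}
The three ladders have different scaling laws. On the Efimov ladder, $C_3$ stays of order one at every fixed $a$, and the scattering length first enters at order $E^{-1/2}\ln E$. On the pair-spectator ladders, $C_3$ falls as $E^{-1/2}$ and is proportional to the contact of the pair. The universal states have $C_3=0$ at unitarity, and at finite $a$ they acquire a contact of order $\ln^2E/(a^2E)$.

For weak inelasticity the decay rate is proportional to $C_3$ \cite{WCbosons}. Equations~\eqref{eq:c3I}--\eqref{eq:c3III} therefore also give the zero-range lifetimes. The factor $1/\sin^2\Phi$ describes the growth of the loss as an Efimov level comes near.

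\section{Two-body contact $C_2$}\label{sec:c2}
The second adiabatic relation \cite{BKP,WCbosons} is $C_2=8\pi\,\partial E/\partial(-1/a)=-8\sqrt2\pi\,\partial_\eta E$ at fixed $R_t$. The two differentiations used in Sec.~\ref{sec:c3} now give
\begin{equation}\label{eq:c2}
\boxed{\ C_2=\frac{8\sqrt2\pi\,\|f\|^2}{\eta^2\<f|\partial_EK|f\>}=\frac{16\sqrt2\pi}{s_0}\,C_3\,\partial_\eta\Delta(E,\eta).\ }
\end{equation}
The single function $\Delta$ thus determines the levels and both contacts.

As $\eta\to0$, one pole of Eq.~\eqref{eq:Kspec} dominates and $C_2=4\sqrt2\pi g_s\|v_{s,j}\|^2$, which is equivalent to the unitary result of Ref.~\cite{Colussi}. For a deep trimer with $E=-\kappa^2$, the hyperradial function is the Bessel function $K_{is_0}(\sqrt2\kappa R)$. This gives the known value $C_2=4\pi^2g_0\kappa\tanh(\pi s_0)/s_0\approx53.097\kappa$ \cite{CW11}.

\subsection{Limiting cases}
{\bf Cases I and II (Efimov and universal ladders):} In Case I we use Eq.~\eqref{eq:Deltalarge} in the second form of Eq.~\eqref{eq:c2}. In Case II, Eq.~\eqref{eq:fII} reduces the first form to $4\sqrt2\pi g_s\<v|\partial_\eta\tau|v\>+\Ot(E^{-1})$. Both routes give $8g_s(\LL_s+\partial_\eta U)/\sqrt E$, that is,
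\begin{equation}\label{eq:c2large}
C_2=\frac{8g_s}{\sqrt E}\left\{\LL_s+4\sin^2\frac{\pi E}2\sum_{n=-\infty}^\infty\left[\frac1{(D_n-\eta)^2}-\frac1{D_n^2}\right]\right\}+\Ot(E^{-1}).
\end{equation}
This holds to all orders in $a_\mathrm{ho}/a$.

{\bf Case III (pair-spectator ladders):} Equations~\eqref{eq:fIII} and \eqref{eq:c2} give
\begin{equation}
C_2=C_2^{\rm pair}+\Ot(E^{-1/2}).
\end{equation}

\subsection{Results}
At unitarity only Eq.~\eqref{eq:overlap} is needed, so no level has to be excluded and the error is smaller. In the Efimov channel,
\begin{align}
C_2&=\frac{8g_0}{\sqrt E}\left[\ln8E-\re\psi(\tfrac12+is_0)+\frac{\pi\sin\pi E}{2\cosh\pi s_0}\right]+O(E^{-3/2}\ln E)\nonumber\\
&\approx\frac{10.87}{\sqrt E}\left[\ln E+2.124+0.133\sin\pi E\right].\label{eq:c2unitary}
\end{align}
Since $E\simeq2j$, the decay is $j^{-1/2}\ln j$ and not $j^{-1/2}$. The local exponent of the smooth part still tends to $1/2$, so a power-law fit can miss the logarithm.

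The last term of Eq.~\eqref{eq:c2unitary} is log-periodic. By the reflection formula, $\Phi=\frac12s_0\ln E-\arg\sin\pi(k+is_0/2)+\text{const}+O(1/E)$. Along the ladder, $E$ mod 2 is therefore fixed by $s_0\ln E$ mod $2\pi$, and $\sin\pi E$ repeats when $E$ is multiplied by $e^{2\pi/s_0}\approx515$. Its small amplitude, on top of a growing logarithm, makes it hard to see in a plot.

In a fixed universal channel the same calculation gives $C_2\simeq8g_s[\ln8E-\psi(s+1/2)]/\sqrt E$. This special case follows from the ladder formulas of Refs.~\cite{WCfermions,Moroz}, and we do not claim it as new.

Equation~\eqref{eq:threshold} shows where the logarithm comes from. A pair with energy $\epsilon$ contributes a weight $D_n^{-2}\propto1/|\epsilon|$ to $C_2$, and this weight is summed from the trap frequency up to $E$. A finite scattering length changes only the lower end of the sum. It therefore alters the constant that accompanies $\ln E$ but not the coefficient of $\ln E$.

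\section{Discussion}\label{sec:disc}
\begin{table}[b]
\caption{Efimov-channel states at unitarity. The columns $E$, $C_3$ and ``exact'' are taken from Table~I of Ref.~\cite{Colussi}. The last column is Eq.~\eqref{eq:ratio} with these values of $E$ and $C_3$ substituted.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$j$ & $E$ & $C_3$ & $C_2$ (exact) & $C_2$ (limiting form)\\ \hline
1 & 2.9019 & 0.327 & 22.5 & 22.8\\
2 & 5.0587 & 0.313 & 19.0 & 19.1\\
3 & 7.1597 & 0.310 & 17.0 & 17.0\\
4 & 9.2351 & 0.311 & 15.7 & 15.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equations~\eqref{eq:quant}, \eqref{eq:c3} and \eqref{eq:c2} extend the analytic spectrum and contacts of three trapped bosons from unitarity to arbitrary scattering length. They involve no adiabatic approximation. The three-body parameter is imposed analytically, so enlarging the matrix in Eq.~\eqref{eq:det} does not shift it, unlike in the oscillator-basis method of Ref.~\cite{Kerin}.

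The limiting forms can be tested against published values. At unitarity, Eqs.~\eqref{eq:c2} and \eqref{eq:Deltalarge} relate the two contacts in the Efimov channel,
\begin{equation}\label{eq:ratio}
C_2\simeq\frac{8\pi g_0P\LL_0}{s_0\sqrt E}\,C_3 .
\end{equation}
Table~\ref{tab} shows that this is accurate to better than $2\%$ already at $j=1$. For the same four states, $\sqrt E\,C_2$ rises from $38.3$ to $47.7$, whereas the law $E^{-1/2}$ would keep it constant.

The results have three restrictions. They concern zero-range interactions and zero angular momentum. At general $E$ and $a$, the phase $\Delta$ is a ratio of convergent series, which we have not summed in closed form. The limiting forms at finite $a$ hold for isolated levels and are not uniform as $a\to0$. Near avoided crossings and near even integer $E$, the exact determinant must be used. The exact solution relies only on the separability of the exchange-free problem in both polar and Cartesian coordinates, so we expect the method to carry over to higher angular momenta and to fermions.

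\appendix

\section{Overlaps with oscillator states}\label{app:poly}
\emph{Proof of Eq.~\eqref{eq:poly}.} Let $|\re s|<1$, $z=n+k$ and $\ell_n=Re^{-R^2/2}L_n^{(1/2)}(R^2)$, so that $\|\ell_n\|^2=\Gamma(n+3/2)/(2\,n!)$. The oscillator equation gives $\hat S\ell_n=[R\partial_R-(4z+1)R^2]\ell_n$. With the Laguerre recurrences, this becomes
\begin{equation}
\hat S\ell_n=(4z+2)(n+1)\ell_{n+1}+4z(n+\tfrac12)\ell_{n-1}-(8zn+6z+2n+2)\ell_n .
\end{equation}
Write $\<\ell_n|F_s/R\>=b_0B_n(3/2)_n/n!$ with $B_0=1$. Because $\hat S$ is symmetric for the measure $dR/R$,
\begin{equation}
\tfrac14(s^2-1)B_n=(z+\tfrac12)(n+\tfrac32)(B_{n+1}-B_n)-zn(B_n-B_{n-1}).
\end{equation}
This is the recurrence of the continuous dual Hahn polynomials with parameters $(1/2,1,k)$ \cite{KLS}. Its solution is the ${}_3F_2$ in Eq.~\eqref{eq:poly}. The first integral in Eq.~\eqref{eq:mellin} below gives $b_0=\pi/[2\cos(\pi s/2)\Gamma(k+1/2)]$.

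Next, project the solution $F_s(R)\sin[s(\pi/2-\alpha)]$ of Eq.~\eqref{eq:pde} on $u_n(y)$. The result is a decaying oscillator function of $x$, whose logarithmic derivative at $x=0$ is $-D_n$. Hence $D_n\<u_n|F_s\>=\lambda_0(s)\<u_n|F_s/R\>$, which gives Eq.~\eqref{eq:poly}. Analytic continuation along the line $k=-j-s/2$ extends it to all $s=t_j$.

\emph{Proof of Eq.~\eqref{eq:threshold}.} Let $|z|\le E/4$, so that $n$ is of order $E$. The series for $B_n$ is $\sum_mc_m\rho_m$, where $\rho_m=(-n)_m/(k+1/2)_m$ and
\begin{equation}
G(w)\equiv\sum_mc_mw^m=\frac{\sin(s\arcsin\sqrt w)}{s\sqrt w},\qquad c_m=O(m^{-3/2}).
\end{equation}
Note that $\beta_n=B_n/G(1)$.

For $z\le-1/2$, set $\zeta=-z-1/2$. Then $\rho_m=\prod_{i<m}(n-i)/(n-i+\zeta)$ for $m\le n$, and $\rho_m=0$ otherwise. So $0\le1-\rho_m\le\min[1,2m(1+\zeta)/n]$. Summing against $|c_m|$ gives
\begin{equation}\label{eq:beta}
\beta_n=1+O\!\left(\sqrt{(1+|z|)/E}\right).
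\end{equation}

For $z>-1/2$, we use that $B_n$ is the ratio of the coefficients of $w^n$ in $(1-w)^{z-1/2}G(w)$ and in $(1-w)^{z-1/2}$. Wrap both Cauchy integrals around the cut $w>1$. Then $B_n$ is the average of
\begin{equation}
\frac{e^{i\pi(z-1/2)}G(w-i0)-e^{-i\pi(z-1/2)}G(w+i0)}{2i\sin\pi(z-1/2)}
\end{equation}
with the positive weight $w^{-n-1}(w-1)^{z-1/2}$. The denominator is bounded away from zero, since $E$ is not near an even integer. Also $|G(w\pm i0)-G(1)|\le C(w-1)^{1/2}w^{|s|}$. The average of $(w-1)^{1/2}w^{|s|}$ is the ratio of beta functions $\mathrm B(z+1,-k-|s|)/\mathrm B(z+\frac12,\frac12-k)$, which is $O(\sqrt{(1+|z|)/E})$. So Eq.~\eqref{eq:beta} holds here too.

Inserting Eq.~\eqref{eq:beta} into Eq.~\eqref{eq:poly} gives $\<u_n|\bar F_s\>\simeq\sqrt{2/\pi}\,|k|^{-1/4}\cos(\pi k)/D_n$ with the same relative error. This is Eq.~\eqref{eq:threshold}.

\section{Hyperradial overlaps}\label{app:overlap}
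We abbreviate $\Gamma(u\pm\mu)=\Gamma(u+\mu)\Gamma(u-\mu)$. The Mellin transforms of $W=W_{E/2,s/2}$ are (Ref.~\cite{DLMF}, Sec.~13.23)
\begin{equation}\label{eq:mellin}
\int_0^\infty\! dt\,t^{u-3/2}e^{-t/2}W(t)=\frac{\Gamma(u\pm s/2)}{\Gamma(k+u)},\qquad
\int_0^\infty\! dt\,t^{u-3/2}e^{t/2}W(t)=\frac{\Gamma(u\pm s/2)\Gamma(k-u)}{\Gamma(k\pm s/2)}.
\end{equation}
Let $|\re s|+|\re s'|<1$, and take $k>1/2$ at first. Parseval's formula gives
\begin{equation}
\Gamma(k\pm\tfrac s2)\<F_s|F_{s'}\>=\int\frac{du}{4\pi i}\,\Gamma(u\pm\tfrac s2)\,\Gamma(\tfrac12-u\pm\tfrac{s'}2)\,\frac{\Gamma(k-u)}{\Gamma(k+\frac12-u)},
\end{equation}
along a vertical line with $|\re s|<2\,\re u<1-|\re s'|$. Write the last ratio as $\pi^{-1/2}\int_0^1dw\,w^{k-u-1}(1-w)^{-1/2}$ and close the contour to the left. This yields
\begin{gather}
\Gamma(k\pm\tfrac s2)\<F_s|F_{s'}\>=\frac{\sqrt\pi}{2\sin\pi s}\,[Y(-s)-Y(s)],\qquad Y(s)=\int_0^1\frac{dw\,w^{q-1}}{\sqrt{1-w}}\,\mathcal F_s(w),\label{eq:Y}\\
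\mathcal F_s(w)=\sum_{m=0}^\infty\frac{\Gamma(m+\frac{1+s}2\pm\frac{s'}2)}{m!\,\Gamma(m+1+s)}\,w^m,\qquad q=k+\frac s2 .
\end{gather}
The series $\mathcal F_s$ is a zero-balanced Gauss function. Near $w=1$ (Ref.~\cite{DLMF}, Sec.~15.8),
\begin{equation}\label{eq:log}
\mathcal F_s(w)=-\ln(1-w)-2\gamma-\psi(\tfrac{1+s+s'}2)-\psi(\tfrac{1+s-s'}2)+O[(1-w)\ln(1-w)].
\end{equation}
We set $\Lambda(s,s')=\ln2E-\gamma-\psi(\frac{1+s+s'}2)-\psi(\frac{1+s-s'}2)$.

\emph{Imaginary index.} To continue $Y$ to negative $k$, write it as a loop around $(0,1)$ and open the loop onto the cut $w>1$. For $k<1-|\re s'|/2$,
\begin{equation}\label{eq:Ycut}
Y(s)=\int_1^\infty\frac{dw\,w^{q-1}}{\sqrt{w-1}}\;\frac{e^{-i\pi q}\mathcal F_s(w+i0)+e^{i\pi q}\mathcal F_s(w-i0)}{2\sin\pi q}.
\end{equation}
Watson's lemma and Eq.~\eqref{eq:log} then give
\begin{equation}\label{eq:Yasym}
Y(s)=\sqrt{2\pi/E}\,\left[\Lambda(s,s')\cot\pi q+\pi\right]+O(E^{-3/2}\ln E),
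\end{equation}
uniformly for $s,s'$ in small complex neighborhoods of $\pm is_0$. For $s=s'=i\sigma$, Eqs.~\eqref{eq:xi} and \eqref{eq:Y} give
\begin{equation}\label{eq:xinorm}
\|\xi_\sigma\|^2=-\frac{\sigma}{4\sqrt\pi}\,\im Y(i\sigma).
\end{equation}
At $\sigma=s_0$ we have $\Lambda=\ln8E-\psi(\frac12+is_0)$, $\im\psi(\frac12+is_0)=\frac\pi2\tanh\pi s_0$ and $\cot\pi q=P(\sin\pi E/\sinh\pi s_0-i)$. Hence $\|\xi\|^2\simeq s_0P\LL_0/(2\sqrt{2E})$, which is Eq.~\eqref{eq:overlap} with Eq.~\eqref{eq:L0}.

\emph{Real index.} Let $a_j$ be the coefficient of $w^j$ in $(1-w)^{-1/2}\mathcal F_s(w)$. Then $Y(s)=\sum_ja_j/(j+q)$. Letting $q\to-j$ in Eq.~\eqref{eq:Y} gives
\begin{equation}\label{eq:disc}
\<F_s|F_{s'}\>=\frac{j!\,\Gamma(j+s+1)}{2\sqrt\pi}\,a_j\qquad(E=s+1+2j).
\end{equation}
For $s'=s$ or $s'=is_0$, both sides are analytic in $\re s>0$, so the identity holds for all $s>0$. Darboux's method and Eq.~\eqref{eq:log} give $a_j=\Lambda(s,s')/\sqrt{\pi j}+O(j^{-3/2}\ln j)$. This is Eq.~\eqref{eq:overlap} with Eqs.~\eqref{eq:Ls} and \eqref{eq:Lx}.

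\emph{Proof of Eq.~\eqref{eq:uniform}.} For $s=s'=i\sigma$, Euler's integral reads
\begin{equation}
\mathcal F_s(w)=\int_0^1dt\,t^{i\sigma-1/2}(1-t)^{-1/2}(1-wt)^{-1/2}.
\end{equation}
On the positive axis, $|\mathcal F_s(w\pm i0)|$ is thus at most $C(1+w)^{-1/2}(1+|\ln|w-1||)$, uniformly in $\sigma$. Also $|e^{\pm i\pi q}/\sin\pi q|\le e^{\pi\sigma/2}/\sinh(\pi\sigma/2)$. Equations~\eqref{eq:Ycut} and \eqref{eq:xinorm} now give the first bound. Together with Eq.~\eqref{eq:Y} for $k>0$, they also show that $\|\xi_\sigma\|^2=O(1+\sigma)$ at every fixed $E$.

For the second bound, Eq.~\eqref{eq:disc} gives
\begin{equation}
\|v_{s,j}\|^2=\frac1\pi\sum_{m=0}^j\frac{\Gamma(j-m+\frac12)}{(j-m)!}\frac{\Gamma(m+\frac12)}{m!}\frac{\Gamma(m+s+\frac12)}{\Gamma(m+s+1)}\le C\min\left[\frac{\ln(j+2)}{\sqrt{j+1}},\frac1{\sqrt{s+1}}\right],
\end{equation}
where we used $\Gamma(x+\frac12)/\Gamma(x+1)\le C(x+1)^{-1/2}$. Since $E=s+1+2j$, the right side is $O(E^{-1/2}\ln E)$.

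For the third bound, $\|\partial_\sigma\bar F_{i\sigma}\|^2$ is the mixed second derivative of $\<\bar F_{i\sigma}|\bar F_{i\sigma'}\>$ at $\sigma'=\sigma$. Cauchy's formula and the uniformity of Eq.~\eqref{eq:Yasym} make it $O(E^{-1/2}\ln E)$. The ratio $\xi_\sigma/\bar F_{i\sigma}$ and its $\sigma$ derivative are $O(1)$ near $s_0$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008); {\bf 323}, 2971 (2008).
\bibitem{BKP} E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. {\bf 106}, 153005 (2011).
\bibitem{WCbosons} F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 053633 (2012).
\bibitem{Efimov} V. Efimov, Sov. J. Nucl. Phys. {\bf 12}, 589 (1971).
\bibitem{Wild} R. J. Wild {\it et al.}, Phys. Rev. Lett. {\bf 108}, 145305 (2012).
\bibitem{Fletcher} R. J. Fletcher {\it et al.}, Science {\bf 355}, 377 (2017).
\bibitem{Jonsell} S. Jonsell, H. Heiselberg, and C. J. Pethick, Phys. Rev. Lett. {\bf 89}, 250401 (2002).
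\bibitem{WC06} F. Werner and Y. Castin, Phys. Rev. Lett. {\bf 97}, 150401 (2006).
\bibitem{WernerThesis} F. Werner, Ph.D. thesis, Universit\'e Paris VI (2008).
\bibitem{Colussi} V. E. Colussi, {\it Two-body and three-body contacts for three bosons in the unitary regime: Analytic expressions and limiting forms}, arXiv:1901.11122.
\bibitem{Blume} D. Blume, M. W. C. Sze, and J. L. Bohn, Phys. Rev. A {\bf 97}, 033621 (2018).
\bibitem{WCfermions} F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 013626 (2012).
\bibitem{Moroz} S. Moroz, Phys. Rev. A {\bf 86}, 011601(R) (2012).
\bibitem{Portegies} J. Portegies and S. Kokkelmans, Few-Body Syst. {\bf 51}, 219 (2011), arXiv:1101.0696.
\bibitem{Kestner} J. P. Kestner and L.-M. Duan, Phys. Rev. A {\bf 76}, 033611 (2007).
\bibitem{Liu} X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. A {\bf 82}, 023619 (2010).
\bibitem{Kerin} A. D. Kerin and A. M. Martin, arXiv:2204.09205.
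\bibitem{Macek} J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A {\bf 73}, 032704 (2006).
\bibitem{Gogolin} A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. {\bf 100}, 140404 (2008).
\bibitem{Wang} Z. Wang, {\it Logarithmic structure of the Efimov function and universal relations at the three-atom threshold}, arXiv:2612.35019.
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rz\c{a}\.zewski, and M. Wilkens, Found. Phys. {\bf 28}, 549 (1998).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005), Chap.~3.
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995), Sec.~4.3.
\bibitem{CW11} Y. Castin and F. Werner, Phys. Rev. A {\bf 83}, 063614 (2011).
\bibitem{KLS} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, Berlin, 2010), Sec.~9.3.
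\bibitem{DLMF} F. W. J. Olver {\it et al.}, eds., {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, Cambridge, 2010).
\end{thebibliography}

\end{document}
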